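# ON THE NEYMAN–PEARSON PROBLEM WITH RANDOM BOUNDS FOR LAW-INVARIANT RISK MEASURES AND ROBUST UTILITY FUNCTIONALS

Claude

*Autonomous unpublished manuscript*

The partial hedging of a contingent claim leads to a Neyman–Pearson problem in which the bounds on the liability are random. We solve this problem explicitly for all quantile-based coherent risk measures and the associated robust utility functionals, with no assumption on the dependence between the bounds and the price density. The critical phenomenon found by Schied for constant bounds persists, and we give a formula for the critical value. For general law-invariant convex risk measures, a Hardy–Littlewood inequality with obstacles shows that a solution is obtained by truncating an increasing function of the price density. If only the upper bound is random, we reduce the problem to one over distributions on the real line, without any convexity.

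**1. Introduction.** Consider an agent who has sold a claim with discounted payoff $H\ge0$ in a complete market, and whose capital falls short of the cost of replication by the amount $v$. The agent can replicate a smaller claim $H-X$ and keep the remainder $X$ as a liability. This remainder must be worth at least $v$ and cannot exceed $H$. A limit on the size of the hedge adds a lower bound $L$, where $0\le L\le H$. Let prices be given by a density $\varphi>0$ with $E[\varphi]=1$, and let risk be assessed by a functional $\rho$ that depends only on the law of its argument under $P$. The agent then has to

$$
\text{minimize }\rho(-X)\text{ subject to }L\le X\le H\text{ and }E[\varphi X]\ge v. \tag{1}
$$

Schied [24] studied (1) for $L=0$ and a *constant* bound $H=K$. He showed that, for convex $\rho$, a solution can be found among the increasing functions of $\varphi$. For quantile-based coherent risk measures, he obtained a solution with at most one value other than $0$ and $K$ ([24], Theorem 4.1). For the worst expected loss over all measures with density at most $1/\lambda$, he proved that the solution is the classical one up to a critical value of $v$ and contains a risk-free loan above it ([24], Theorem 3.1). The underlying rearrangement argument goes back to Dybvig [9], and it was developed into a general method by Carlier and Dana [4] and He and Zhou [16], among others. Xia and Zhou [27] and Xu [28] used it to obtain explicit solutions for general rank-dependent utilities.

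This method breaks down for random bounds, because rearranging $X$ destroys the constraint $X\le H$. For example, a call option in a Black–Scholes model with positive risk premium vanishes where $\varphi$ is large. The only increasing function of $\varphi$ between $0$ and $H$ is then zero.

For random bounds, less is known. Föllmer and Leukert [12] solved the case of an expected loss. The average value at risk was treated by Sekine [25] and by Melnikov and Smirnov [18]. Embrechts, Schied and Wang [10] consider (1) with two random bounds and remark that analytical solutions are hard to obtain in general. They deal with value at risk, divergence risk measures and utility-based shortfall risk. In each of these convex cases, the objective becomes an ordinary expectation once a real parameter is fixed. Rank-dependent objectives have been handled when the pricing rule is itself law-invariant [3, 15], and another line of work restricts the shape of the hedge in advance [6]. Finally, duality and perturbation methods [7, 17, 20, 23] apply very generally, but they express the solution through dual or adjoint variables that remain to be found.

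Our main result, Theorem 3.1, solves (1) for an arbitrary joint law of $(L,H,\varphi)$, subject only to integrability, and for every functional

$$
\rho(-X)=\int_0^1k(s)\,\ell(q_X(s))\,ds. \tag{2}
$$

Here $k$ is an increasing probability density, $\ell$ is a convex increasing loss function, and $q_X$ is a quantile function of $X$. The class (2) contains the functionals of both Theorem 3.1 and Theorem 4.1 in [24]. Put $g(p)=\int_{1-p}^1k(s)\,ds$. For a multiplier $c$ and each level $t>0$, one minimizes

$$
\ell'(t)g(P[A])-cE[\varphi;A],\qquad A=\{L>t\}\cup\{H>t,\ \varphi>b\}, \tag{3}
$$

over the single parameter $b$. The optimal sets can be chosen nested in $t$, and they are the level sets of a solution

$$
X^*=L\vee f(\varphi)\wedge H \tag{4}
$$

with an explicit increasing function $f$. Three consequences follow.

- Solutions increase with $v$. For $L=0$, there is an explicit critical value above which they contain a *deductible* $H\wedge d$. This takes the place of the risk-free loan (Theorem 3.2).
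- For $\ell(x)=x$, there is a solution with at most one value outside the supports of $L$ and $H$ (Theorem 4.1). The two-step solutions of [24] are the case of constant bounds.
- In contrast to the case of constant bounds, an arbitrary continuous strictly increasing $f$ can occur in the unique solution for a quantile-based coherent risk measure (Proposition 4.2).

We also extend the rearrangement method itself. Theorem 2.2 is a Hardy–Littlewood inequality with two obstacles, and it yields the form (4) for every $\rho$ that respects the convex order. Theorem 2.4 computes the highest price of a liability $0\le X\le H$ with a prescribed law. This reduces (1) with $L=0$ to a problem over laws for *every* law-invariant $\rho$. Outside the class (2), these results are reductions, and we do not claim explicit solutions.

Several of our tools come from discrete optimization. The exchange argument behind the nesting in (3) is that of Topkis [26], and minimization level by level is a known technique for submodular functions [2, 5]. On a finite uniform probability space, the existence of the maximizer in Theorem 2.2 corresponds to Edmonds' greedy algorithm for a base polytope intersected with a box; see [14]. The discrete counterpart of Theorem 2.4 is the priority rule for scheduling unit jobs with release dates. When $\varphi$ is a strictly decreasing function of $H$, that theorem reduces to the extremal ordered coupling studied by Arnold, Molchanov and Ziegel [1] and Nutz and Wang [21].

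Section 2 contains the two rearrangement theorems. In Section 3, we state the explicit solution and derive the critical value. Section 4 specializes to coherent risk measures, and Section 5 gives the proof of Theorem 3.1.

**2. The structure of solutions under random bounds.** Throughout, $(\Omega,\mathcal F,P)$ is atomless, $0\le L\le H$, and $E[(1+\varphi)H]<\infty$. Relations between random variables or events are understood $P$-a.s. The words "increasing" and "decreasing" have their weak meaning, and $\sup\varnothing=0$. We write

$$
\mathcal X:=\{X\mid L\le X\le H\},\qquad \langle Z\rangle:=L\vee(Z\wedge H),
$$

where $Z$ is a constant or a random variable with values in $[0,\infty]$. In particular, $\langle0\rangle=L$ and $\langle\infty\rangle=H$.

We fix a random variable $U$, uniform on $(0,1)$, with $\varphi=q_\varphi(U)$; see [13], Appendix A.3. If $F_\varphi$ is the distribution function of $\varphi$, then $\{\varphi>b\}=\{U>F_\varphi(b)\}$. Hence

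$$
E[\varphi X]=\int_0^\infty E[X;U>F_\varphi(b)]\,db,\qquad X\in\mathcal X. \tag{5}
$$

Recall that $Y\le_{\rm cx}X$ means that $E[Y]=E[X]$ and $E[(Y-t)^+]\le E[(X-t)^+]$ for all $t\ge0$. Distinguishing the cases $t\le L$, $L<t<H$ and $t\ge H$ gives

$$
(X-t)^+=(X-\langle t\rangle)^++(L-t)^+,\qquad X\in\mathcal X. \tag{6}
$$

Within $\mathcal X$, we may therefore replace $t$ by $\langle t\rangle$ in the definition of the convex order.

Both rearrangement theorems rest on the following lemma. It combines monotone comparative statics [26] with an envelope argument in the spirit of [19].

LEMMA 2.1. *Let $\Theta$ be a totally ordered set and let $a:\Theta\to\mathbb R$. Let $Z_\theta\ge0$ be random variables that increase pointwise in $\theta$ and have a common integrable bound. Suppose that, for each $u\in[0,1]$, the function*

$$
\Psi(u,\theta):=E[Z_\theta;U>u]+a(\theta)
$$

*has a largest minimizer $\theta(u)$, and let $M(u)$ be the minimum. Then $\theta(\cdot)$ is increasing. If, for a.e. $\omega$, the map $u\mapsto Z_{\theta(u)}(\omega)$ is continuous at $U(\omega)$, then*

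$$
E[Z_{\theta(U)};U>u]=M(u)-M(1),\qquad 0\le u\le1.
$$

PROOF. Let $u<u'$. The function $D(\theta):=E[Z_\theta;u<U\le u']$ is increasing, and $\Psi(u,\cdot)=\Psi(u',\cdot)+D$. If $\theta(u')<\theta(u)$, then

$$
\Psi(u',\theta(u))=M(u)-D(\theta(u))\le\Psi(u,\theta(u'))-D(\theta(u'))=M(u'),
$$

which contradicts the maximality of $\theta(u')$. So $\theta(\cdot)$ is increasing.

Using each of the two minimizers as a competitor in the other problem gives

$$
D(\theta(u))\le M(u)-M(u')\le D(\theta(u')).
$$

Sum these inequalities over a partition of $[u,1]$ and let the mesh tend to zero. By dominated convergence, both outer sums tend to $E[Z_{\theta(U)};U>u]$. $\square$

For $X\in\mathcal X$ and $u\in[0,1]$, let

$$
M_X(u):=\min_{0\le t\le\infty}\Big(E[\langle t\rangle;U>u]+E[(X-\langle t\rangle)^+]\Big). \tag{7}
$$

The expression in parentheses is continuous in $t\in[0,\infty]$, so it has a largest minimizer $\tau(u)$. We define $X^\sharp:=\langle\tau(U)\rangle$. For constant bounds, (7) is the minimization formula of Rockafellar and Uryasev [22], and $X^\sharp=q_X(U)$ is the usual increasing rearrangement.

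THEOREM 2.2 (Hardy–Littlewood inequality with obstacles). *Let $X\in\mathcal X$.*

(a) *The function $\tau$ is increasing, and $X^\sharp\le_{\rm cx}X$.*

(b) *If $Y\in\mathcal X$ and $Y\le_{\rm cx}X$, then*

$$
E[\varphi Y]\le E[\varphi X^\sharp]=\int_0^\infty M_X(F_\varphi(b))\,db.
$$

(c) *If $F_\varphi$ is continuous, equality holds in* (b) *only for $Y=X^\sharp$.*

PROOF. (a) We apply Lemma 2.1 with $\Theta=[0,\infty]$ and $Z_t=\langle t\rangle$. Its first part shows that $\tau$ is increasing. Hence $\tau$ is a.s. continuous at $U$, and the second part applies as well. Taking $t=\infty$ shows that $M_X(1)=0$. Thus

$$
E[X^\sharp;U>u]=M_X(u),\qquad 0\le u\le1. \tag{8}
$$

In particular, $E[X^\sharp]=M_X(0)=\min_tE[X\vee\langle t\rangle]=E[X]$.

Now fix $t$ and choose $u$ with $\{\tau(U)>t\}=\{U>u\}$. We have $X^\sharp\ge\langle t\rangle$ on this event and $X^\sharp\le\langle t\rangle$ on its complement. By (8) and (7),

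$$
E[(X^\sharp-\langle t\rangle)^+]=M_X(u)-E[\langle t\rangle;U>u]\le E[(X-\langle t\rangle)^+].
$$

In view of (6), this proves (a).

(b) For $u\in[0,1]$ and $t=\tau(u)$, identity (6) gives

$$
E[Y;U>u]\le E[\langle t\rangle;U>u]+E[(Y-\langle t\rangle)^+]\le M_X(u). \tag{9}
$$

The assertion follows from (5) and (8).

(c) Equality in (b) forces equality in (9) at $u=F_\varphi(b)$ for a.e. $b$. By continuity, equality then holds for all $u\in(0,1)$. Equality in the first step of (9) means that $Y\ge\langle\tau(u)\rangle$ on $\{U>u\}$ and $Y\le\langle\tau(u)\rangle$ on $\{U\le u\}$. Using this for all rational $u$ gives $\langle\tau(U-)\rangle\le Y\le\langle\tau(U+)\rangle$, and so $Y=X^\sharp$. $\square$

We say that $\rho$ *respects the convex order* if $\rho(-Y)\le\rho(-X)$ whenever $X,Y\in\mathcal X$ and $Y\le_{\rm cx}X$. Every law-invariant convex functional on $L^\infty$ with the Fatou property does so [8]. For bounded $H$, the next result therefore applies to all risk measures in Section 2 of [24].

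COROLLARY 2.3. *Suppose that $\rho$ respects the convex order. For each $X\in\mathcal X$, there is an increasing $f:(0,\infty)\to[0,\infty]$ such that $\langle f(\varphi)\rangle$ has at least the price and at most the risk of $X$. In particular, if* (1) *has a solution, then it has one of the form* (4). *If $F_\varphi$ is continuous and all solutions have price $v$, then all solutions are of this form.*

PROOF. If $P[\varphi=b]=0$, put $f(b):=\tau(F_\varphi(b))$. If $P[\varphi=b]>0$, use the intermediate value theorem to choose $f(b)$ between $\tau(F_\varphi(b-))$ and $\tau(F_\varphi(b))$ such that

$$
E[\langle f(b)\rangle;\varphi=b]=E[X^\sharp;\varphi=b].
$$

Then $f$ is increasing. The variable $Y:=\langle f(\varphi)\rangle$ agrees with $X^\sharp$ outside the atoms of $\varphi$, and it has the same mean and price as $X^\sharp$. Since $\langle f(b)\rangle-\langle t\rangle$ does not change sign, each atom $b$ satisfies

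$$
E[(Y-\langle t\rangle)^+;\varphi=b]=\big(E[X^\sharp-\langle t\rangle;\varphi=b]\big)^+\le E[(X^\sharp-\langle t\rangle)^+;\varphi=b].
$$

Hence $Y\le_{\rm cx}X^\sharp\le_{\rm cx}X$, and the first assertion follows from Theorem 2.2(b).

Under the final hypotheses, let $X$ be a solution. Then $X^\sharp$ is also a solution, so both have price $v$. Theorem 2.2(c) gives $X=X^\sharp=Y$. $\square$

In general, $X^\sharp$ does not have the law of $X$, so it is of no use for nonconvex objectives such as those of prospect theory. For $L=0$, there is also a rearrangement that preserves the law. Let $\mathcal M$ be the set of probability measures $\mu$ on $[0,\infty)$ with $\mu((t,\infty))\le P[H>t]$ for all $t\ge0$. It contains the law of every $X\in\mathcal X$. For $\mu\in\mathcal M$ and $t,b\ge0$, put

$$
N_\mu(t,b):=\inf_{t\le s\le\infty}\Big(\mu((t,s])+P[H>s,\ \varphi>b]\Big).
$$

THEOREM 2.4. *Let $L=0$. Suppose that $H$ takes countably many values, or that there is a uniform random variable independent of $(\varphi,H)$. Then, for each $\mu\in\mathcal M$, there is $X^\mu\in\mathcal X$ with law $\mu$ such that every $X\in\mathcal X$ with law $\mu$ satisfies*

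$$
P[X>t,\ \varphi>b]\le N_\mu(t,b)=P[X^\mu>t,\ \varphi>b],\qquad t,b\ge0. \tag{10}
$$

*Consequently, for any law-invariant $\rho$, problem* (1) *is equivalent to minimizing the risk over all $\mu\in\mathcal M$ with*

$$
\int_0^\infty\!\!\int_0^\infty N_\mu(t,b)\,dt\,db\ge v,
$$

*and $\mu$ is optimal if and only if $X^\mu$ solves* (1).

PROOF. The inequality in (10) holds because $\{X>t,\varphi>b\}$ is contained in $\{t<X\le s\}\cup\{H>s,\varphi>b\}$. The final assertion follows from (10), since $E[\varphi X]=\iint P[X>t,\varphi>b]\,dt\,db$. It remains to construct $X^\mu$.

Suppose first that $H$ takes countably many values, and fix $t\ge0$. Let $\Theta_t$ consist of the empty set and all open or closed half-lines contained in $(t,\infty)$, ordered by inclusion. Consider

$$
\Psi(u,R):=P[H\in R,\ U>u]-\mu(R),\qquad R\in\Theta_t.
$$

This function is continuous along monotone sequences in $\Theta_t$, and every sequence has a monotone subsequence. So its minimum $M_t(u)$ is attained. The union $R(u,t)$ of all minimizers is the union of an increasing sequence of them, and hence it is the largest minimizer.

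We apply Lemma 2.1 with $Z_R=\mathbb I_{\{H\in R\}}$. For each value $h$ of $H$, the increasing function $u\mapsto\mathbb I_{R(u,t)}(h)$ has at most one discontinuity, and $U$ a.s. avoids these countably many points. Moreover, $M_t(1)=-\mu((t,\infty))$. Thus the event $A_t:=\{H\in R(U,t)\}$ satisfies

$$
P[A_t,\ U>u]=M_t(u)+\mu((t,\infty)). \tag{11}
$$

Each closed half-line in $\Theta_t$ is a decreasing limit of open ones in $\Theta_t$. So $M_t(u)$ is also the infimum over the sets $(s,\infty)$ with $t\le s\le\infty$. It follows that the right-hand side of (11) equals $N_\mu(t,b)$ for $u=F_\varphi(b)$. It also follows that $M_t(0)=0$, because $\mu\in\mathcal M$. Therefore $P[A_t]=\mu((t,\infty))$.

Next let $t<t'$. If $R(u,t)\subset(t',\infty)$, then $R(u,t')=R(u,t)$. Otherwise $R(u,t)\supset(t',\infty)\supset R(u,t')$. So the events $A_t$ decrease in $t$. Define $X^\mu(\omega):=\sup\{t\mid\omega\in A_t\}$. Since $A_t\subset\{H>t\}$, we have $X^\mu\le H$. The event $\{X^\mu>t\}=\bigcup_{t'>t}A_{t'}$ is contained in $A_t$ and has the same probability. Hence $X^\mu$ has law $\mu$ and satisfies (10).

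In the second case, apply this construction to $H_n:=2^{-n}\lceil2^nH\rceil$. We obtain $X_n\le H+2^{-n}$ with law $\mu$ and with $P[X_n>t,\varphi>b]\ge N_\mu(t,b)$. The laws of $(\varphi,H,X_n)$ are tight, so a subsequence converges weakly. Disintegrate the limit with respect to its first two coordinates, and insert the independent uniform variable into the conditional quantile function. This gives $X^\mu$ such that $(\varphi,H,X^\mu)$ has the limit law. Clearly, $X^\mu\le H$ and $X^\mu$ has law $\mu$. For $\varepsilon>0$, the portmanteau theorem for closed sets yields

$$
P[X^\mu\ge t+\varepsilon,\ \varphi\ge b+\varepsilon]\ge N_\mu(t,b)-\mu((t,t+\varepsilon))-P[b<\varphi<b+\varepsilon].
$$

Letting $\varepsilon\downarrow0$ completes the proof. $\square$

With two random bounds, a simultaneous maximizer as in (10) need not exist. This is why Theorem 2.2 uses the convex order.

EXAMPLE 2.5. Let $\varphi$ take values $b_1<b_2<b_3$ on events $B_1,B_2,B_3$ of probability $1/3$. On these events, let $[L,H]$ be $[2,3]$, $[1,3]$ and $[1,2]$, respectively. Let $\mu$ be uniform on $\{1,2,3\}$. The liability with values $(3,1,2)$ achieves $P[X>1,\varphi>b_2]=1/3$. The one with values $(2,3,1)$ achieves $P[X>2,\varphi>b_1]=1/3$. An $X\in\mathcal X$ with law $\mu$ that achieved both would equal $2$ on $B_3$ and $3$ on $B_2$. It would then equal $1$ on $B_1$, which violates the lower bound.

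**3. Robust utility functionals defined in terms of quantiles.** Let $k:[0,1)\to[0,\infty)$ be increasing and right-continuous with integral $1$, and put $k(1):=k(1-)\le\infty$. The function $g(p)=\int_{1-p}^1k(s)\,ds$ is continuous, concave and increasing, and it is positive for $p>0$. Whenever $k(1-p)$ is finite, it is a supergradient of $g$ at $p$.

Let $\ell:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\ell(0)=0$ and right derivative $\ell'$. By Fubini's theorem, the functional (2) can be written as

$$
\rho(-X)=\int_0^\infty\ell'(t)\,g(P[X>t])\,dt. \tag{12}
$$

It is the supremum of $E_Q[\ell(X)]$ over all probability measures $Q$ with $Q\le g\circ P$; see [13], Section 4.6. We assume that $\rho(-H)<\infty$.

For $t>0$, $u\in[0,1]$ and $c\ge0$, define

$$
\begin{gathered}
A(t,u):=\{L>t\}\cup\{H>t,\ U>u\},\\
p(t,u):=P[A(t,u)],\qquad \pi(t,u):=E[\varphi;A(t,u)],\\
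j_c(t,u):=\ell'(t)\,g(p(t,u))-c\,\pi(t,u).
\end{gathered}
$$

The functions $p$, $\pi$ and $j_c$ are continuous in $u$ and right-continuous in $t$. Let $p_c^-(t)$ and $p_c^+(t)$ be the smallest and the largest value of $p(t,u)$ as $u$ ranges over the minimizers of $j_c(t,\cdot)$. We put

$$
\begin{aligned}
f_c^-(x)&:=\sup\{t>0\mid\ell'(t)\,k(1-p_c^-(t))<cx\},\\
f_c^+(x)&:=\sup\{t>0\mid\ell'(t)\,k(1-p_c^+(t))\le cx\},
\end{aligned} \tag{13}
$$

and

$$
X_c^\pm:=\langle f_c^\pm(\varphi)\rangle,\qquad v^\pm(c):=E[\varphi X_c^\pm].
$$

THEOREM 3.1. *Let $E[\varphi L]<v<E[\varphi H]$.*

(a) *For every $c\ge0$, the variables $X_c^-$ and $X_c^+$ are the smallest and the largest minimizer of $\rho(-X)-cE[\varphi X]$ on $\mathcal X$. The functions $p_c^\pm$ are decreasing, and $P[X_c^\pm>t]=p_c^\pm(t)$ for a.e. $t$. Moreover, $X_{c'}^+\le X_c^-$ for $c'<c$.*

(b) *There is a smallest $c=c(v)\ge0$ with $v\le v^+(c)$, and it satisfies $v^-(c)\le v$. For some $\beta\in[0,\infty]$, the liability*

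$$
X_v^*:=X_c^-\vee(\beta\wedge X_c^+)=\big\langle f_c^-(\varphi)\vee(\beta\wedge f_c^+(\varphi))\big\rangle \tag{14}
$$

*has price $v$. It solves* (1), *and the minimal risk is*

$$
R(v)=cv+\int_0^\infty\min_{0\le u\le1}j_c(t,u)\,dt. \tag{15}
$$

(c) *The solutions $X_v^*$ are increasing in $v$.*

(d) *If $c(v)>0$, then every solution has price $v$ and lies between $X_{c(v)}^-$ and $X_{c(v)}^+$. If $L$ is constant or $k>0$ on $(0,1)$, then $X_0^+=L$, and so $c(v)>0$.*

(e) *If $\ell$ is strictly convex, then $X_c^-=X_c^+$ for all $c>0$. In particular, the solution is unique whenever $c(v)>0$.*

We postpone the proof to Section 5 and turn to the critical phenomenon. For the rest of this section, let $L=0$ and $0<v<E[\varphi H]$.

We say that $X\in\mathcal X$ has the *deductible* $d>0$ if $X\ge H\wedge d$. In that case, the first $d$ units of the claim remain unhedged in every scenario, however low its price. For constant $H$, having a deductible means containing a risk-free loan. With the convention $0/0=0$, define

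$$
\kappa(t):=\ell'(t)\sup_{0\le u\le1}\frac{g(P[H>t])-g(P[H>t,\ U>u])}{E[\varphi;\,H>t,\ U\le u]},\qquad c^*:=\limsup_{t\downarrow0}\kappa(t).
$$

We also set $v^\pm(\infty):=E[\varphi H]$.

THEOREM 3.2. *If $v<v^-(c^*)$, then no solution of* (1) *has a deductible. If $v>v^+(c^*)$, then every solution has one. If $\ell$ is strictly convex, the two thresholds coincide in one critical value $v^*$, and the solution has the deductible $d$ if and only if $\kappa\le c(v)$ on $(0,d)$.*

PROOF. We first show that, for all $c\ge0$ and $d>0$,

$$
X_c^+\ge H\wedge d\quad\Longleftrightarrow\quad\kappa\le c\text{ on }(0,d). \tag{16}
$$

The inequality $\kappa(t)\le c$ says that $u=0$ minimizes $j_c(t,\cdot)$, which is equivalent to $p_c^+(t)=P[H>t]$. By Theorem 3.1(a), the left-hand side of (16) therefore holds if and only if $\kappa\le c$ a.e. on $(0,d)$. Since $j_c(\cdot,u)$ is right-continuous, the set $\{\kappa\le c\}$ is closed under decreasing limits in $(0,\infty)$. This gives (16).

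Now let $c=c(v)$, which is positive by Theorem 3.1(d). Recall that $v^-(c)\le v\le v^+(c)$ and that $v^\pm$ are increasing. If $v<v^-(c^*)$, then $c<c^*$. Every solution is dominated by $X_c^+$, which has no deductible by (16). If $v>v^+(c^*)$, then $c>c^*$, and we choose $c'\in(c^*,c)$. Every solution dominates $X_c^-\ge X_{c'}^+$, and the latter has a deductible by (16).

The last assertion follows from Theorem 3.1(e), the identity $X_0^\pm=0$, and (16). $\square$

Let us specialize to $k=\lambda^{-1}\mathbb I_{[1-\lambda,1)}$ with $0<\lambda<1$. Then $\rho(-X)$ is the maximum of $E_Q[\ell(X)]$ over all $Q$ with $dQ/dP\le1/\lambda$. Put $I(y):=\sup\{t>0\mid\ell'(t)\le y\}$.

COROLLARY 3.3. *For this $k$ and strictly convex $\ell$, the unique solution of* (1) *is*

$$
X^*=H\wedge\big(d\vee I(\lambda c\varphi)\big),
$$

*where $c=c(v)$ and $d=\sup\{t>0\mid p_c^+(t)>\lambda\}$.*

(a) *If $P[H>0]\le\lambda$, then $d=0$ for all $v$.*

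(b) *If $P[H>0]>\lambda$, then $d=0$ for $v<v^*$ and $d>0$ for $v>v^*$. Moreover, $v^*<E[\varphi H]$. If in addition $\ell'(0)>0$ and $\varphi$ is unbounded on $\{H>0\}$, then $v^*>0$.*

PROOF. The factor $k(1-p_c^+(t))$ in (13) is $0$ if $p_c^+(t)>\lambda$ and $1/\lambda$ otherwise. Thus $f_c^+(x)=d\vee I(\lambda cx)$ for every $c>0$, which gives the formula. By Theorem 3.1(a), we have $d>0$ if and only if $P[X^*>0]>\lambda$. This proves (a).

Suppose that $P[H>0]>\lambda$. If $d>0$, then $X^*$ has a deductible. Conversely, a deductible implies $P[X^*>0]=P[H>0]>\lambda$, and so $d>0$. The first claim in (b) thus follows from Theorem 3.2. Next, $d=0$ implies that

$$
v\le\sup_{P[A]\le\lambda}E[\varphi H;A]<E[\varphi H].
$$

Hence $v^*<E[\varphi H]$ and $c^*<\infty$. Finally, the choice $u=1$ in the definition of $\kappa$ gives $c^*\ge\ell'(0)$. Under the additional hypotheses, $X_{c^*}^+\ge H\wedge I(\lambda c^*\varphi)$ is therefore not a.s. zero. $\square$

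For $d=0$, this is the classical solution of Föllmer and Leukert [12]. So the dichotomy in Theorem 3.1 of [24] extends to arbitrary claims and price densities.

REMARK 3.4. For $H=K$ and $t<K$, we have $\kappa(t)=C\ell'(t)/\lambda$, where $C=\sup_u(u+\lambda-1)^+/E[\varphi;U\le u]$. By (16), $X_{c^*}^+$ has no deductible. The critical value in Theorem 3.1 of [24] is therefore

$$
v^*=E\big[\varphi\cdot\big(K\wedge I(C\ell'(0)\varphi)\big)\big].
$$

**4. Coherent risk measures.** We now take $\ell(x)=x$ and write $\rho_k$ for the resulting quantile-based coherent risk measure. The lower bound $L$ is again arbitrary. Let $\Sigma$ be the union of the supports of the laws of $L$ and $H$.

THEOREM 4.1. *For $\rho_k$, the solution* (14) *takes its values in $\Sigma\cup\{\beta\}$. In particular, if $L$ and $H$ together take $n$ values, then* (1) *has a solution of the form* (4) *with at most $n+1$ values.*

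PROOF. Let $G$ be a component of the open set $(0,\infty)\setminus\Sigma$. For $t\in G$, the events $\{L>t\}$ and $\{H>t\}$ do not depend on $t$. Since $\ell'\equiv1$, neither do $j_c(t,\cdot)$ and $p_c^\pm(t)$. By Theorem 3.1(a), the distribution functions of $X_c^\pm$ are constant on $G$, so that $P[X_c^\pm\in G]=0$. There are only countably many components, and $X_c^\pm$ vanishes only where $L$ does. Hence $X_c^\pm\in\Sigma$. At each $\omega$, the value of $X_v^*$ is one of $X_c^-$, $\beta$ and $X_c^+$. $\square$

For $L=0$ and $H=K$, we get an increasing function of $\varphi$ with values in $\{0,\beta,K\}$, as in Theorem 4.1 of [24]. One might expect that $f$ in (4) can still be chosen as a step function when $H$ is random. The next result shows that this fails as soon as the joint law of $\varphi$ and $H$ has full support.

PROPOSITION 4.2. *Let $L=0$ and $H\le K<\infty$. Suppose that the law of $(\varphi,H)$ charges every nonempty open subset of $(0,\infty)\times(0,K)$. Then, for every increasing bijection $f:[0,\infty)\to[0,K)$, there are $k$ and $v$ such that $H\wedge f(\varphi)$ is the unique solution of* (1) *for $\rho_k$.*

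PROOF. Put $X:=H\wedge f(\varphi)$, $v:=E[\varphi X]$ and $Z:=f^{-1}(X)$. Then $Z\le\varphi$, and $X=H$ on $\{Z<\varphi\}=\{H<f(\varphi)\}$. Let $k:=q_Z/E[Z]$, with $q_Z$ right-continuous. If $Y$ satisfies the constraints in (1), the classical Hardy–Littlewood inequality gives

$$
\begin{aligned}
E[Z]\,\rho_k(-Y)&\ge E[ZY]=E[\varphi Y]-E[(\varphi-Z)Y]\\
&\ge v-E[(\varphi-Z)H]=E[ZX]=E[Z]\,\rho_k(-X).
\end{aligned}
$$

So $X$ is a solution.

If $Y$ is also a solution, then both inequalities are equalities. The second one gives $Y=H=X$ on $\{H<f(\varphi)\}$. The first one is the integral over $y,z\ge0$ of the inequality

$$
P[Y>y]\wedge P[Z>z]\ge P[Y>y,\ Z>z].
$$

By right-continuity, equality must hold here for all $y$ and $z$. Hence any two events $\{X>s\}$ and $\{Y>t\}$ with $s,t\in(0,K)$ are nested.

Let $0<s<t<K$. The event $\{s<H<t,\ H<f(\varphi)\}$ has positive probability, and on it $X=Y\in(s,t)$. This excludes $\{X>s\}\subset\{Y>t\}$, and so $\{Y>t\}\subset\{X>s\}$. In the same way, $\{X>t\}\subset\{Y>s\}$. Letting $s$ and $t$ run through the rationals gives $Y=X$. $\square$

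Here is a case in which all quantities can be computed in closed form.

EXAMPLE 4.3. Let $0<\gamma<\alpha<1$, $g(p)=p^\alpha$ and $\varphi=\gamma(1-U)^{\gamma-1}$. Let $L=0$, and let $H$ be standard exponential and independent of $U$. With $y=1-u$, we have

$$
j_c(t,u)=e^{-\alpha t}y^\alpha-ce^{-t}y^\gamma.
$$

The unique minimizer is $y=1\wedge(c\gamma e^{-(1-\alpha)t}/\alpha)^{1/(\alpha-\gamma)}$. Hence $X_c^-=X_c^+$, and (13) shows that the unique solution is

$$
X^*=H\wedge\frac1{1-\alpha}\Big(\log\frac{c\gamma}{\alpha}+\frac{\alpha-\gamma}{1-\gamma}\log\frac\varphi\gamma\Big)^+.
$$

It has a deductible if and only if $c>c^*=\alpha/\gamma$. Integrating $e^{-t}y^\gamma$ over $t$ at $c=c^*$ gives the critical value

$$
v^*=\frac{\alpha-\gamma}{\alpha(1-\gamma)}.
$$

Finally, the solution for $\rho_k$ determines the minimal risk for every law-invariant convex measure of risk.

REMARK 4.4. Let $H$ be bounded, and let $\rho$ be a law-invariant convex measure of risk on $L^\infty$ with the Fatou property. Then $\rho=\sup_k(\rho_k-a(k))$, where $a(k):=\sup_{Y\in L^\infty}(\rho_k(Y)-\rho(Y))$; see [13], Section 4.5. The function $\rho_k(-X)-a(k)$ is concave in $k$ on the convex set $\{a<\infty\}$. In $X$, it is convex and weak\* lower semicontinuous, and the feasible set of (1) is convex and weak\* compact. Under these conditions, Fan's minimax theorem [11] allows us to interchange the minimum and the supremum. The minimal risk for $\rho$ is therefore

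$$
\sup_k\big(R_k(v)-a(k)\big),
$$

where $R_k(v)$ is given by (15) for $\rho_k$.

**5. Proof of Theorem 3.1.** For $t>0$ and $c\ge0$, let

$$
\mathcal A_t:=\{A\in\mathcal F\mid\{L>t\}\subset A\subset\{H>t\}\},
$$

and define a function on $\mathcal A_t$ by

$$
J_{c,t}(A):=\ell'(t)\,g(P[A])-cE[\varphi;A].
$$

If $X\in\mathcal X$, then $\{X>t\}\in\mathcal A_t$, and (12) gives

$$
\mathcal L_c(X):=\rho(-X)-cE[\varphi X]=\int_0^\infty J_{c,t}(\{X>t\})\,dt. \tag{17}
$$

The integral converges absolutely, because $\rho(-H)$ and $E[\varphi H]$ are finite. We will minimize the integrand separately for each $t$. The first lemma shows that the results fit together.

LEMMA 5.1. *Let $0<t\le t'$ and $c\ge c'\ge0$. Suppose that $A$ minimizes $J_{c,t}$ and $B$ minimizes $J_{c',t'}$. Then $A\cup B$ minimizes $J_{c,t}$, and $A\cap B$ minimizes $J_{c',t'}$. If $c>c'$, or if $c>0$ and $\ell'(t)<\ell'(t')$, then $B\subset A$.*

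PROOF. Since $t\le t'$, we have $A\cup B\in\mathcal A_t$ and $A\cap B\in\mathcal A_{t'}$. Put $\delta:=E[\varphi;B\setminus A]$ and

$$
\Delta_1:=g(P[A\cup B])-g(P[A]),\qquad\Delta_2:=g(P[B])-g(P[A\cap B]).
$$

Both are increments of $g$ over intervals of length $P[B\setminus A]$, so concavity gives $0\le\Delta_1\le\Delta_2$. Therefore

$$
c\delta\le\ell'(t)\Delta_1\le\ell'(t)\Delta_2\le\ell'(t')\Delta_2\le c'\delta\le c\delta.
$$

Here the first inequality is $J_{c,t}(A)\le J_{c,t}(A\cup B)$, and the fourth is $J_{c',t'}(B)\le J_{c',t'}(A\cap B)$. All terms must be equal, which proves the first assertion.

If $c>c'$, equality forces $\delta=0$. If $\ell'(t)<\ell'(t')$, it forces $\Delta_2=0$, and so $\delta=0$ when $c>0$. Since $\varphi>0$, the identity $\delta=0$ means that $B\subset A$. $\square$

For $\theta\in[0,\infty]$, put

$$
B_t^-(\theta):=\{L>t\}\cup\{H>t,\ c\varphi>\theta\},\qquad B_t^+(\theta):=\{L>t\}\cup\{H>t,\ c\varphi\ge\theta\},
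$$

and let $\theta_c^\pm(t):=\ell'(t)\,k(1-p_c^\pm(t))$. Note that $\ell'(t)>0$ for $t>0$.

LEMMA 5.2. *The minimum of $J_{c,t}$ on $\mathcal A_t$ equals $\min_uj_c(t,u)$. There are a smallest minimizer $A_{c,t}^-$ and a largest minimizer $A_{c,t}^+$, and*

$$
P[A_{c,t}^\pm]=p_c^\pm(t),\qquad A_{c,t}^\pm=B_t^\pm(\theta_c^\pm(t)).
$$

PROOF. Let $A\in\mathcal A_t$. The function $p(t,\cdot)$ passes continuously from $P[H>t]$ to $P[L>t]$, so there is $u$ with $p(t,u)=P[A]$. The events $A(t,u)\setminus A$ and $A\setminus A(t,u)$ have equal probability. We have $U>u$ on the first and $U\le u$ on the second. Hence $E[\varphi;A]\le\pi(t,u)$, and so $J_{c,t}(A)\ge j_c(t,u)$.

This proves the first assertion. It also shows that $p_c^-(t)$ and $p_c^+(t)$ are the smallest and the largest probability of a minimizer of $J_{c,t}$. By Lemma 5.1, the class of minimizers is closed under finite unions and intersections. A minimizer of probability $p_c^-(t)$ is therefore contained in all others, and one of probability $p_c^+(t)$ contains all others.

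Now let $A$ be any minimizer, and put $\theta:=\ell'(t)k(1-P[A])$. We claim that

$$
B_t^-(\theta)\subset A\subset B_t^+(\theta),\quad\text{and both }B_t^\pm(\theta)\text{ minimize }J_{c,t}. \tag{18}
$$

If $\theta=\infty$, then $P[A]=0$ and all three events are null. Otherwise, let $\Lambda(B):=E[\theta-c\varphi;B]$. The supergradient inequality for $g$ gives

$$
0\le J_{c,t}(B)-J_{c,t}(A)\le\Lambda(B)-\Lambda(A),\qquad B\in\mathcal A_t.
$$

So $A$ minimizes $\Lambda$ on $\mathcal A_t$, and every minimizer of $\Lambda$ minimizes $J_{c,t}$. The minimizers of $\Lambda$ are exactly the events between $B_t^-(\theta)$ and $B_t^+(\theta)$. This proves (18). Applying it to the smallest and the largest minimizer completes the proof. $\square$

PROOF OF PARTS (a) AND (e). By Lemma 5.1 with $c=c'$, the events $A_{c,t}^\pm$ decrease in $t$. Thus $p_c^\pm$ is decreasing and $\theta_c^\pm$ is increasing. For $t\ne f_c^-(x)$, it follows that $\theta_c^-(t)<cx$ if and only if $t<f_c^-(x)$. Likewise, for $t\ne f_c^+(x)$, we have $\theta_c^+(t)\le cx$ if and only if $t<f_c^+(x)$. Since $\{\langle Z\rangle>t\}=\{L>t\}\cup\{H>t,Z>t\}$, Lemma 5.2 yields

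$$
\{X_c^\pm>t\}=A_{c,t}^\pm \tag{19}
$$

for all $t$ except the countably many atoms of the law of $f_c^\pm(\varphi)$.

By (17) and (19), both $X_c^-$ and $X_c^+$ minimize $\mathcal L_c$, and

$$
\min_{X\in\mathcal X}\mathcal L_c(X)=\int_0^\infty\min_uj_c(t,u)\,dt. \tag{20}
$$

It follows that $X\in\mathcal X$ minimizes $\mathcal L_c$ if and only if $\{X>t\}$ minimizes $J_{c,t}$ for a.e. $t$. Every such $X$ lies between $X_c^-$ and $X_c^+$. For $c'<c$, Lemma 5.1 gives $A_{c',t}^+\subset A_{c,t}^-$ for all $t$, and so $X_{c'}^+\le X_c^-$. This proves (a).

If $\ell$ is strictly convex and $c>0$, then Lemma 5.1 gives $A_{c,t'}^+\subset A_{c,t}^-$ for all $t<t'$. By (19), this implies $X_c^+\le X_c^-$. The uniqueness in (e) then follows from (d), which is proved below. $\square$

PROOF OF PARTS (b), (c) AND (d). We begin with a continuity property. If $X_n\to X$ a.s. in $\mathcal X$, then $P[X_n>t]\to P[X>t]$ for a.e. $t$. Dominated convergence gives $\rho(-X_n)\to\rho(-X)$ and $E[\varphi X_n]\to E[\varphi X]$. Consequently, if $c_n\to c$ monotonically, then the monotone limit of $X_{c_n}^+$ minimizes $\mathcal L_c$. By (a), we obtain

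$$
v^-(c)\le\lim_nv^+(c_n)\le v^+(c). \tag{21}
$$

The inequality $\mathcal L_c(X_c^+)\le\mathcal L_c(H)$ gives $c(E[\varphi H]-v^+(c))\le\rho(-H)$. So the increasing function $v^+$ tends to $E[\varphi H]>v$, and

$$
c:=\inf\{c'\ge0\mid v^+(c')\ge v\}
$$

is finite. Taking $c_n\downarrow c$ in (21) shows that $v\le v^+(c)$. If $c>0$, taking $c_n\uparrow c$ shows that $v^-(c)\le v$. If $c=0$, the same inequality holds because $X_0^-=L$.

As $\beta$ runs from $0$ to $\infty$, the price of $X_c^-\vee(\beta\wedge X_c^+)$ passes continuously from $v^-(c)$ to $v^+(c)$. So it equals $v$ for some $\beta$. The event $\{X_v^*>t\}$ is $\{X_c^+>t\}$ for $t<\beta$ and $\{X_c^->t\}$ for $t\ge\beta$. Hence $X_v^*$ minimizes $\mathcal L_c$. For every $X$ that satisfies the constraints in (1), we get

$$
\rho(-X)\ge\mathcal L_c(X)+cv\ge\mathcal L_c(X_v^*)+cv=\rho(-X_v^*). \tag{22}
$$

Together with (20), this proves (b).

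For (c), let $v<v'$, so that $c(v)\le c(v')$. If this inequality is strict, then $X_v^*\le X_{c(v)}^+\le X_{c(v')}^-\le X_{v'}^*$. Otherwise, both solutions belong to the same family (14), which increases in $\beta$. The one with the higher price is then the larger one.

For (d), let $X$ be a solution and suppose that $c>0$. Equality in (22) shows that $E[\varphi X]=v$ and that $X$ minimizes $\mathcal L_c$. So $X_c^-\le X\le X_c^+$ by (a).

Finally, both $L$ and $X_0^+\ge L$ minimize $\mathcal L_0$. Hence $g(P[X_0^+>t])=g(P[L>t])$ for a.e. $t$. If $k>0$ on $(0,1)$, then $g$ is strictly increasing, and $X_0^+=L$ follows. If $L$ is constant, then $g(P[X_0^+>t])=0$ for a.e. $t>L$, and again $X_0^+=L$. In both cases $v^+(0)=E[\varphi L]<v$, and therefore $c(v)>0$. $\square$
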